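\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\id}{\textup{id}}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\rmap}{\mathbb R\textup{map}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\dend}{\mathsf{Tree}}
\newcommand{\rc}{\mathsf{Tree}^{\mathsf{rc}}_k}
\newcommand{\simp}{\mathsf{simp}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\inc}{\textup{in}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\uli}{\underline}

\begin{document}

\title{Truncated operads and chains of antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
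Weiss proved that derived maps between $k$-truncated operads in spaces can be computed as derived maps between simplicial spaces over the nerve of the category of finite sets, provided that the spaces of nullary and unary operations are weakly contractible. We give a short proof which treats all $1\le k\le\infty$ at once. It rests on a homotopy limit over the chains of antichains in a tree, which splits as a product over the branches at the root.
\end{abstract}
\maketitle

\section{Introduction}
An operad $P$ in spaces determines a category $\sC_P$ over the category $\fin$ of finite sets. Its objects are the operations of $P$, and its morphisms record how one operation arises from another by substitution. Boavida de Brito and Weiss \cite[\S7]{BW} showed that the resulting map
\[ \rmap(N_dP,N_dQ)\lra \rmap_{N\fin}(N\sC_P,N\sC_Q) \]
is a weak equivalence if $P$ and $Q$ have weakly contractible spaces of operations in arities $0$ and $1$. Here $N_d$ is the dendroidal nerve. Weiss \cite[Thm.~3.1]{W} extended this to $k$-truncated operads, in which only arities $\le k$ are present.

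Both proofs come down to showing that the value of $N_dQ$ on a tree $T$ without leaves is the homotopy limit of its values on the trees with levels which map to $T$. In \cite{BW} this depends on a technical lemma, \cite[Lem.~7.14]{BW}. In \cite{W} an intermediate category of trees is introduced and two Kan extensions are analyzed. One is handled by filtering a comma category, the other by a descent argument together with a separate study of trees with one node.

\smallskip
Here we compute the homotopy limit directly. The levels of a tree mapping to $T$ form a chain of antichains in $T$. The antichain just above the root can be inserted into every such chain without changing the homotopy limit. The diagram then becomes a \emph{product}, with a constant factor for the root and one factor for each branch. By a cofinality lemma, the homotopy limit of each factor does not depend on the other branches, so that induction applies. Truncation costs nothing, because intersecting an antichain with a branch cannot make it larger.

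The passage to trees without leaves and the use of right Kan extensions are taken from \cite{BW} and \cite{W}. The device of inserting a level also occurs in the proof of \cite[Lem.~5.2]{W}. Cutting a tree at its root is a familiar form of the Segal condition (see \cite[\S3.1]{DL}), and trees with levels are the basis of the comparisons between models of $\infty$-operads in \cite{CHH} and \cite{HM}. What is new is the computation in lemma~\ref{lem-branch}, which replaces the arguments described above. No theorem from these papers is assumed. We use only the cofinality theorem and the formulas for homotopy Kan extensions.

\section{Presheaves, homotopy limits and trees}
\emph{Space} means simplicial set, and a \emph{presheaf} is a contravariant functor to spaces. Derived mapping spaces $\rmap$ of presheaves refer to the levelwise weak equivalences. Homotopy limits are formed after applying $\textup{Ex}^\infty$, so that they preserve levelwise weak equivalences and finite products.

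A functor $f\co\sA\to\sB$ between small categories is \emph{cofinal} if, for every object $b$ of $\sB$, the comma category $b/f$ of arrows $b\to f(a)$ has a contractible nerve. The cofinality theorem \cite[XI.9.2]{BK} says that in this case
\[ \holim_{\sB} Z\lra \holim_{\sA} f^*Z \]
is a weak equivalence for every presheaf $Z$ on $\sB$. In particular, if $\sA$ has a contractible nerve, then the homotopy limit of a constant presheaf on $\sA$ is its value. The following criteria are also standard.

\begin{lem}\label{lem-formal}
Let $f\co\sA\to\sB$ be a functor and let $X,Y$ be presheaves on $\sB$. Each of the following conditions implies that
$f^*\co\rmap(X,Y)\to\rmap(f^*X,f^*Y)$
is a weak equivalence.
\begin{itemize}
\item[(i)] For every $b$, the category $b/f$ has an initial object $b\to f(a)$, and $X$ takes this arrow to a weak equivalence.
\item[(ii)] For every $b$, the map $Y(b)\to\holim_{f(a)\to b}Y(f(a))$ is a weak equivalence. The homotopy limit is taken over the comma category $f/b$.
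\item[(iii)] There is a natural transformation $\nu\co f\Rightarrow g$ which both $X$ and $Y$ take to weak equivalences, and $g^*$ is a weak equivalence on $\rmap(X,Y)$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction along $f$ has derived left and right adjoints $\mathbb Lf_!$ and $\mathbb Rf_*$, the homotopy Kan extensions. Their values at $b$ are the homotopy colimit over $(b/f)^{\textup{op}}$ and the homotopy limit over $(f/b)^{\textup{op}}$, respectively; see \cite[\S4.3]{L}. So (i) implies that the counit $\mathbb Lf_!f^*X\to X$ is a weak equivalence, and (ii) says that the unit $Y\to\mathbb Rf_*f^*Y$ is one. By adjunction, either statement suffices. For (iii), use the homotopy commutative square
\[
\xymatrix@R=16pt{
\rmap(X,Y)\ar[r]^-{f^*}\ar[d]_-{g^*} & \rmap(f^*X,f^*Y)\ar[d]^-{\simeq}\\
\rmap(g^*X,g^*Y)\ar[r]^-{\simeq} & \rmap(g^*X,f^*Y)
}
\]
in which the two marked weak equivalences are induced by $\nu$.
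\end{proof}

A \emph{tree} is a finite poset $T$ with a least element $r$, the \emph{root}, such that the elements below any given element are linearly ordered. Some of the maximal elements may be designated as \emph{leaves}; if none are, $T$ is \emph{closed}. Elements of $T$ are called \emph{edges}, and two edges are \emph{independent} if they are incomparable. Edges lying above independent edges are again independent. We write $\inc(e)$ for the set of \emph{incoming edges} of $e$, that is, the minimal elements of $\{x\mid x>e\}$.

A tree generates a colored operad whose colors are the edges, with one generator from $\inc(e)$ to $e$ for each edge $e$ which is not a leaf. The morphisms of the category $\dend$ are the maps between these operads \cite{MW}. They are determined by their effect on edges. If $T$ is closed, there is an operation from $(x_1,\dots,x_n)$ to $x$ exactly when the $x_i$ are pairwise independent and all $\ge x$. Consequently, \emph{a morphism from any tree to a closed tree is the same as a map of edge sets which preserves order and independence.}

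\section{Truncated operads and the comparison theorem}
Fix $k$ with $1\le k\le\infty$. A (monochromatic, symmetric) \emph{$k$-truncated operad} $P$ consists of spaces $P(S)$, functorial in bijections between finite sets $S$ of cardinality $\le k$, a unit in arity $1$, and composition maps
\[ P(S)\times\prod_{i\in S}P(f^{-1}(i))\lra P(R) \]
for the maps $f\co R\to S$ between such sets. These are subject to the usual operad axioms. For $k=\infty$ this is an ordinary operad.

Let $\dend_k\subset\dend$ be the full subcategory of trees with $|\inc(e)|\le k$ for all $e$. The dendroidal nerve of $P$ is the presheaf on $\dend_k$ given by
\begin{equation}\label{eqn-nerve}
N_dP(T)=\prod_{e\in T\textup{ not a leaf}}P(\inc(e)).
\end{equation}
We think of a point in this space as a labeling of $T$ by operations. A morphism $g\co S\to T$ pulls labelings back. The new label at $e$ is the composite of the labels in the subtree of $T$ with root $g(e)$ and leaves $g(\inc(e))$; it is the unit if that subtree consists of one leaf.

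Let $\fin_{\le k}$ be the category of the finite sets $\uli m=\{1,\dots,m\}$, where $0\le m\le k$, and all maps between them. The category of simplices $\simp(N\fin_{\le k})$ has as objects the strings
\[ S_*=(S_0\leftarrow S_1\leftarrow\cdots\leftarrow S_p) \]
in $\fin_{\le k}$. A morphism $S_*\to S'_*$ is a monotone map $u$ of the index sets with $u^*S'_*=S_*$. Simplicial spaces over $N\fin_{\le k}$ are identified with presheaves on this category, and $\rmap_{N\fin_{\le k}}$ denotes the derived mapping space of these presheaves, as in \cite[\S3]{W}. There is a functor
\[ \varphi\co\simp(N\fin_{\le k})\lra\dend_k\,. \]
The tree $\varphi(S_*)$ has edge set $\{r\}\sqcup S_0\sqcup\dots\sqcup S_p$ and leaf set $S_p$. Its root is $r$, and an element of $S_j$ lies directly above its image in $S_{j-1}$. A morphism $u$ acts by fixing $r$ and identifying $S_j$ with $S'_{u(j)}$.

The category $\sC_P$ has object space $\coprod_m P(\uli m)$, and its space of morphisms over $f\co\uli\ell\to\uli m$ is $P(\uli m)\times\prod_iP(f^{-1}(i))$. Source and target are given by composition and projection. The part of $N\sC_P$ over $S_*$ is therefore $N_dP(\varphi(S_*))$, so that $N\sC_P\cong\varphi^*N_dP$.

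\begin{thm}[\cite{W}; \cite{BW} for $k=\infty$]\label{thm-main}
Suppose that $P$ and $Q$ are $k$-truncated operads and that $P(\uli0)$, $P(\uli1)$, $Q(\uli0)$, $Q(\uli1)$ are weakly contractible. Then
\[ \varphi^*\co\rmap(N_dP,N_dQ)\lra\rmap_{N\fin_{\le k}}(N\sC_P,N\sC_Q) \]
is a weak equivalence.
\end{thm}

The proof occupies the next two sections. Throughout, $P$ and $Q$ are as in the theorem, $X=N_dP$ and $Y=N_dQ$.

\section{Closed trees suffice}\label{sec-closed}
Let $\iota\co\rc\to\dend_k$ be the inclusion of the subcategory of closed trees and root-preserving morphisms. Let
\[ \psi\co\simp(N\fin_{\le k})\lra\rc \]
be defined like $\varphi$, except that no edges are designated as leaves. The identity on edges is a natural transformation $\varphi\Rightarrow\iota\psi$. By~\eqref{eqn-nerve}, the presheaves $X$ and $Y$ take it to projections which forget some factors $P(\uli0)$ or $Q(\uli0)$. These are weak equivalences. By lemma~\ref{lem-formal}(iii), it is enough to show that both maps in
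\[ \rmap(X,Y)\xrightarrow{\ \iota^*\ }\rmap(\iota^*X,\iota^*Y)\xrightarrow{\ \psi^*\ }\rmap(\psi^*\iota^*X,\psi^*\iota^*Y) \]
are weak equivalences.

For $T$ in $\dend_k$, let $T^+$ be the closed tree obtained from the poset $T$ by adjoining a new least element. It belongs to $\rc$ because $k\ge1$. A morphism from $T$ to a closed tree extends uniquely to a root-preserving morphism on $T^+$, so the inclusion $T\to T^+$ is initial in $T/\iota$. The map $X(T^+)\to X(T)$ forgets one factor $P(\uli1)$ and some factors $P(\uli0)$. Hence $\iota^*$ is a weak equivalence by lemma~\ref{lem-formal}(i).

By lemma~\ref{lem-formal}(ii), it remains to show that
\begin{equation}\label{eqn-unit}
Y(T)\lra\holim_{\psi(S_*)\to T}Y(\psi(S_*))
\end{equation}
is a weak equivalence for every $T$ in $\rc$.

\section{One branch at a time}
For a preordered set $A$, let $\str(A)$ be the category of strings $a_0\le\dots\le a_p$ in $A$, with $p\ge0$. Its morphisms are the monotone maps of index sets which respect the entries. For a poset $A$, let $\ch(A)$ be the poset of \emph{chains}, that is, finite nonempty linearly ordered subsets, ordered by inclusion.

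\begin{lem}\label{lem-cofinal}
Let $\pi\co A\to B$ be a monotone map from a preordered set to a poset. Suppose that it has a monotone section $s$ with $a\le s\pi(a)$ for all $a\in A$. Then the functor $\str(A)\to\ch(B)$ which takes a string to the set of images of its entries is cofinal. If $A$ is a poset, then $\ch(A)\to\ch(B)$ is cofinal as well.
\end{lem}

\begin{proof}
We use the usual subdivision of a prism. The comma category under a chain $\{b_1<\dots<b_m\}$ is the full subcategory of the strings $\sigma$ which have at least one entry over each $b_j$. Let $\sigma_j$ be the substring of entries over $b_j$. Concatenation defines endofunctors of the comma category,
\begin{align*}
F_j(\sigma)&=(\sigma_1,\dots,\sigma_j,\,sb_{j+1},\dots,sb_m) &&(0\le j\le m),\\
G_j(\sigma)&=(\sigma_1,\dots,\sigma_j,\,sb_j,\,sb_{j+1},\dots,sb_m) &&(1\le j\le m).
\end{align*}
These strings are monotone because every entry of $\sigma_j$ is $\le sb_j$. Inclusions of substrings give natural transformations
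\[ F_0\Rightarrow G_1\Leftarrow F_1\Rightarrow G_2\Leftarrow\cdots\Rightarrow G_m\Leftarrow F_m\Rightarrow\id. \]
Since $F_0$ is constant, the nerve of the comma category is contractible. For $\ch(A)$, use the same formulas with union in place of concatenation.
\end{proof}

\begin{defn}
Let $T$ be an object of $\rc$, with root $r$. An \emph{antichain} in $T$ is a possibly empty set of pairwise independent edges. Let $A(T)$ be the poset of antichains of cardinality $\le k$, where $a\le a'$ means that every element of $a'$ is $\ge$ some element of $a$. Let $\tilde A(T)$ be the set of these antichains $a$ equipped with a numbering $\uli m\cong a$, with the preorder pulled back from $A(T)$. For a chain $\sigma\in\ch(A(T))$ put
\[ T_\sigma=\{r\}\cup\bigcup_{a\in\sigma}a\,. \]
This is a closed tree with the order induced from $T$.
\end{defn}

A root-preserving morphism $g\co\psi(S_*)\to T$ restricts on each $S_j$ to a numbered antichain $a_j$, and $a_0\le\dots\le a_p$. Conversely, given such a string, each element of $a_j$ is $\ge$ exactly one element of $a_{j-1}$. This defines maps $S_j\to S_{j-1}$, and the resulting map $\psi(S_*)\to T$ preserves order and independence. These constructions are mutually inverse, and we obtain an isomorphism of categories
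\begin{equation}\label{eqn-comma}
\psi/T\cong\str(\tilde A(T)).
\end{equation}
Let $\sigma(g)\in\ch(A(T))$ be the set of antichains underlying the $a_j$. The image of $g$ is $T_{\sigma(g)}$.

\begin{lem}\label{lem-image}
The tree $T_{\sigma(g)}$ belongs to $\rc$, and the map $Y(T_{\sigma(g)})\to Y(\psi(S_*))$ induced by $g$ is a weak equivalence.
\end{lem}

\begin{proof}
The point is that $g$ only collapses unary vertices. Since $g$ preserves order and independence, its fibers are linearly ordered, and $g(x)<g(y)$ implies $x<y$. Fix $e\in T_{\sigma(g)}$ and let $x$ be the largest element of $g^{-1}(e)$. Then $g$ maps the edges $>x$ onto the edges $>e$ of $T_{\sigma(g)}$. So it maps $\inc(x)$ bijectively to the set of incoming edges of $e$ in $T_{\sigma(g)}$, and there are at most $k$ of these.

Any other $x'\in g^{-1}(e)$ has an incoming edge $y\le x$, and $g(y)=e$. It has no further incoming edge $z$, since $z$ would be independent of $x$ although $g(z)\ge g(x)$. The map in question therefore copies the label of $e$ to $x$ and puts the unit at each $x'$. It has the form $Y(T_{\sigma(g)})\to Y(T_{\sigma(g)})\times Q(\uli1)^n$, $w\mapsto(w,1,\dots,1)$, and $Q(\uli1)$ is weakly contractible.
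\end{proof}

Every chain in $A(T)$ is of the form $\sigma(g)$. Hence $\sigma\mapsto Y(T_\sigma)$ is a well defined presheaf on $\ch(A(T))$.

\begin{lem}\label{lem-branch}
For every $T$ in $\rc$, the inclusions $T_\sigma\to T$ induce a weak equivalence
\[ Y(T)\lra\holim_{\sigma\in\ch(A(T))}Y(T_\sigma). \]
\end{lem}

\begin{proof}
We use induction on the number of edges. Let $c=\inc(r)$. This is an element of $A(T)$, and $\{r\}\le c\le a$ for every $a\ne\{r\}$ in $A(T)$. So $\bar\sigma=\sigma\cup\{c\}$ is a chain whenever $\sigma$ is. The inclusions $\sigma\subset\bar\sigma\supset\{c\}$ show that $\ch(A(T))$ has a contractible nerve. The map in the lemma factors as
\[ Y(T)\xrightarrow{\ u\ }\holim_\sigma Y(T_{\bar\sigma})\xrightarrow{\ v\ }\holim_\sigma Y(T_\sigma). \]
The chains which have $c$ as a member form a cofinal subposet, because $\bar\sigma$ is the least of them containing $\sigma$. On that subposet the map $Y(T_{\bar\sigma})\to Y(T_\sigma)$ is the identity. Hence $v$ is a weak equivalence.

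For $e\in c$ let $T^e=\{x\in T\mid x\ge e\}$ be the branch with root $e$. Define
\[ \pi_e\co A(T)\to A(T^e),\qquad \pi_e(\{r\})=\{e\},\qquad \pi_e(a)=a\cap T^e\ \textup{ for }a\ne\{r\}. \]
This map is monotone, since $\{e\}$ is least in $A(T^e)$ and $r$ is the only edge outside $T^e$ which lies below an edge of $T^e$. The inclusion $A(T^e)\subset A(T)$ is a monotone section, and $a\le\pi_e(a)$ for all $a$. By lemma~\ref{lem-cofinal}, the induced map $\ch(A(T))\to\ch(A(T^e))$ is cofinal.

In the tree $T_{\bar\sigma}$ the incoming edges of the root are the elements of $c$, and the branch at $e\in c$ is $(T^e)_{\pi_e\sigma}$. So~\eqref{eqn-nerve} gives
\[ Y(T)=Q(c)\times\prod_{e\in c}Y(T^e),\qquad Y(T_{\bar\sigma})=Q(c)\times\prod_{e\in c}Y\big((T^e)_{\pi_e\sigma}\big). \]
The inclusions among the trees $T_{\bar\sigma}$ and $T$ fix $r$ and the elements of $c$, and take branches into branches. The maps which they induce therefore respect these decompositions and are the identity on $Q(c)$. It follows that $u$ is the product of the map $Q(c)\to\holim_\sigma Q(c)$ and the composites
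\[ Y(T^e)\lra\holim_{\tau\in\ch(A(T^e))}Y\big((T^e)_\tau\big)\lra\holim_{\sigma\in\ch(A(T))}Y\big((T^e)_{\pi_e\sigma}\big) \]
for $e\in c$. The map on $Q(c)$ is a weak equivalence because the nerve of $\ch(A(T))$ is contractible. In each composite the first arrow is a weak equivalence by induction, and the second by cofinality. Hence $u$ is a weak equivalence. If $T$ has just one edge, then $c$ is empty and no inductive hypothesis was used, so the argument also starts the induction.
\end{proof}

To finish, we factor the map~\eqref{eqn-unit} as
\[ Y(T)\lra\holim_{\sigma\in\ch(A(T))}Y(T_\sigma)\lra\holim_{g\in\psi/T}Y(T_{\sigma(g)})\lra\holim_{g\in\psi/T}Y(\psi(S_*)). \]
The first arrow is a weak equivalence by lemma~\ref{lem-branch}, and the third by lemma~\ref{lem-image}. For the second, apply lemma~\ref{lem-cofinal} to the forgetful map $\tilde A(T)\to A(T)$, with any choice of numberings as the section. In view of~\eqref{eqn-comma}, it says that $g\mapsto\sigma(g)$ is cofinal. So~\eqref{eqn-unit} is a weak equivalence, and by section~\ref{sec-closed} this proves theorem~\ref{thm-main}. \qed

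\end{document}
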